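\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}{\mathrm{st}}
\newcommand{\Ast}{\forall^{\st}}
\newcommand{\Est}{\exists^{\st}}
\newcommand{\eha}{\mathsf{E\text{-}HA}^{\omega}}
\newcommand{\epa}{\mathsf{E\text{-}PA}^{\omega}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZFL}{\mathsf{ZFL}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\AC}{\mathsf{AC}^{\st}}
\newcommand{\HAC}{\mathsf{HAC}_{\mathrm{int}}}
\newcommand{\D}{D_{\st}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\cond}{\mathrm{cond}}
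\newcommand{\val}[1]{[\![#1]\!]}

\title{The strength of saturation in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that saturation over objects of type $n$ gives the classical nonstandard arithmetic of van den Berg, Briseid and Safarik exactly the strength of $(n+2)$-th order arithmetic. Full saturation therefore gives it the strength of higher-order arithmetic. We also determine the internal consequences of saturation in their intuitionistic system, where it turns out not to be conservative.
\end{abstract}

\maketitle

\section{Introduction}

Van den Berg, Briseid and Safarik \cite{BBS12} defined two systems for nonstandard arithmetic in all finite types: an intuitionistic system $\HH$, conservative over $\eha$, and a classical system $\PP$, conservative over $\epa$. In \cite{BBS16} they showed that countable saturation is a theorem of $\HH$, and that it raises $\PP$ to the strength of second-order arithmetic. Countable saturation is the case $n=0$ of the schema
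\[
\SAT_n:\quad \Ast x^n\,\exists y^\tau\,\Phi(x,y)\to\exists f^{n\to\tau}\,\Ast x^n\,\Phi(x,f(x)),
\]
in which $n$ is the $n$-th pure type and $\tau$ and $\Phi$ are arbitrary. Their paper ends with three questions about the union $\SAT$ of these schemata. Does $\PP+\SAT$ have the strength of higher-order arithmetic, as work of Henson and Keisler \cite{HK} in a different setting suggests? Does $\HH$ prove $\SAT$? Is $\HH+\SAT$ conservative over $\eha$?

Our main result, Theorem \ref{main}, is that \emph{for every $n$ the theory $\PP+\SAT_n$ has exactly the strength of $(n+2)$-th order arithmetic}. The case $n=0$ is the theorem of \cite{BBS16}, and the union over $n$ answers the first question positively. For the lower bound we prove that over $\PP$ saturation is equivalent, level by level, to choice with a \emph{standard} choice function. For $n=0$ this was obtained in \cite{BBS16} only under an additional choice axiom. The upper bound in \cite{BBS16} rests on the bar-recursive interpretation of Escard\'o and Oliva \cite{EO}, which treats choice over the natural numbers. We replace it by a model construction in set theory with $n$ power sets. The other two questions have negative answers, and we begin with them.

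\section{Formalities}

We use the version of $\eha$ from \cite{BBS12}, which has extensional equality at every type and a type $\sigma^*$ of finite sequences for each type $\sigma$. We write $|s|$ for the length of $s$, $s_i$ for its entries, $x\in s$ for $\exists i<|s|\,(x=s_i)$, and $*$ for concatenation. For $c^{0\to\sigma}$ we put $\bar c(k)=\langle c(0),\dots,c(k-1)\rangle$, and $s*c$ is the infinite sequence consisting of $s$ followed by $c$.

The system $\eha_{\st}$ has in addition a predicate $\st$ at every type, to which the quantifiers $\Ast$ and $\Est$ are relativised. Its new axioms say that $\st$ respects equality, holds of the closed terms of G\"odel's $\mathcal T$ and is closed under application, and that induction over the standard numbers is valid for all formulas (\emph{external induction}). Formulas without $\st$ are \emph{internal}, and the induction schema of $\eha$ is restricted to these. In schemata, $\varphi,\psi,\theta$ range over internal formulas and $\Phi$ over all formulas. Parameters are allowed and need not be standard. We often use that numbers below a standard number are standard, and that a finite sequence is standard if and only if its length and all its entries are \cite[Section 2]{BBS12}.

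The system $\epa_{\st}$ is $\eha_{\st}$ with classical logic, and $\PP$ is its extension by
\begin{align*}
\I:&\quad \Ast s\,\exists y\,\forall x\in s\,\varphi(x,y)\to\exists y\,\Ast x\,\varphi(x,y),\\
\HAC:&\quad \Ast x\,\Est y\,\varphi(x,y)\to\Est F\,\Ast x\,\exists y\in F(x)\,\varphi(x,y).
\end{align*}
Both schemata are assumed at all types. We will compare $\SAT_n$ with
\[
\AC_n:\quad \Ast x^n\,\Est y^\tau\,\Phi(x,y)\to\Est f^{n\to\tau}\,\Ast x^n\,\Phi(x,f(x)).
\]

The pure types are given by $n+1=(n\to0)$. The \emph{level} of a type is defined by $\ell(0)=0$, $\ell(\sigma^*)=\ell(\sigma)$ and $\ell(\sigma\to\tau)=\max(\ell(\sigma)+1,\ell(\tau))$. By the usual codings (see \cite[Section 1.8]{Troelstra}), every tuple of types of level at most $n$ is a retract of the type $n$, by closed terms and provably in $\eha$. Hence $\SAT_n$ and $\AC_n$ imply their versions in which $x$ is any tuple of level at most $n$. In particular, $\SAT=\bigcup_n\SAT_n$ is the full saturation principle of \cite{BBS16}. Our notation will not distinguish tuples from single variables.

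Finally, $\Z_k$ is $k$-th order arithmetic. It has $k$ sorts (numbers, sets of numbers, sets of sets of numbers, and so on), with extensionality, full induction and full comprehension. Higher-order arithmetic is $\Z_\omega=\bigcup_k\Z_k$. An \emph{arithmetical} sentence $\varphi$ is one in the language of first-order arithmetic, and $\varphi^{\st}$ is its relativisation to the standard numbers.

\section{Saturation is not conservative, intuitionistically}

In this section we determine what $\SAT_n$ adds to $\HH$. The $\D$-interpretation of \cite{BBS12} assigns to each formula $\Phi$ a formula $\Phi^{\D}\equiv\Est u\,\Ast v\,\varphi(u,v)$, and $\HH$ is $\eha_{\st}$ with all equivalences $\Phi\leftrightarrow\Phi^{\D}$. We need the following facts (see also \cite[Section 3]{BBS16}).

\begin{theorem}[\cite{BBS12}]\label{factsH}
The system $\HH$ proves $\I$. If $\HH\vdash\Phi$ and $\Phi^{\D}\equiv\Est u\,\Ast v\,\varphi(u,v)$, then $\eha\vdash\forall v\,\varphi(t,v)$ for some closed terms $t$. Internal formulas are their own interpretations, so $\HH$ is conservative over $\eha$.
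\end{theorem}

For $a,b$ of type $n$ let
\[ \Sep(a,b):\equiv\ a=b\ \lor\ \exists g^{n\to0}\,g(a)\neq g(b). \]
Classically this always holds: if $a\ne b$, take for $g$ the identity when $n=0$, and otherwise evaluation at a point where $a$ and $b$ differ. The next lemma is a variant of the finite choice lemmas of \cite{BBS16}. The separating functionals are what allows a choice function to be defined by cases.

\begin{lemma}\label{FAC}
$\eha$ proves that if $\forall a,b\in s\,\Sep(a,b)$ and $\forall x\in s\,\exists y\,\psi(x,y)$, then $\exists f\,\forall x\in s\,\psi(x,f(x))$.
\end{lemma}
\begin{proof}
We use induction on $|s|$, the empty case being trivial. Let $s=t*\langle a\rangle$ and let $f_0$ work for $t$. A subsidiary induction along $t$ shows that either $a\in t$, or there is a $k^{n\to0}$ with $k(a)=0$ and $k(b)\ne0$ for all $b\in t$. Indeed, if $k$ works for an initial part of $t$ and $g$ separates $a$ from the next entry, we pass to $\lambda x.\,k(x)+|g(x)-g(a)|$.

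If $a\in t$, then $f_0$ works for $s$. Otherwise take $y$ with $\psi(a,y)$, and put $f(x)=y$ if $k(x)=0$ and $f(x)=f_0(x)$ if not.
\end{proof}

\begin{theorem}\label{Hequiv}
Over $\HH$, the schema $\SAT_n$ is equivalent to $\Ast a^n,b^n\,\Sep(a,b)$.
\end{theorem}
\begin{proof}
Assume $\SAT_n$. By $\I$ there is a finite sequence $s$ containing every standard object of type $n$. Then $\Ast x\,\exists i\,(x=s_i)$, so there is an $f$ with $x=s_{f(x)}$ for all standard $x$. Let $a,b$ be standard. If $f(a)=f(b)$, then $a=b$. Otherwise $f$ separates them.

For the converse, let $\Phi(x,y)^{\D}\equiv\Est u\,\Ast v\,\varphi(u,v,x,y)$. As in \cite[Section 3]{BBS16}, the interpretations of the premise and the conclusion of $\SAT_n$ are
\begin{gather*}
\Est U\,\Ast x,w\,\exists y\,\forall v\in w\,\varphi(U[x],v,x,y),\\
\Est U\,\Ast s,w\,\exists f\,\forall x\in s\,\forall v\in w\,\varphi(U[x],v,x,f(x)),
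\end{gather*}
where $U[x]$ is the concatenation of the sequences $U_i(x)$. The entries of a standard $s$ are standard, so any two of them satisfy $\Sep$. By Lemma \ref{FAC}, a witness $U$ for the first formula is also one for the second.
\end{proof}

\begin{theorem}\label{Hinternal}
The internal sentences provable in $\HH+\SAT_n$ are exactly those provable in
\[ \eha+\{\Sep(s,t): s,t\text{ closed terms of type }n\}. \]
The theory $\HH+\SAT_1$ is not conservative over $\eha$, even for arithmetical sentences, and $\HH\nvdash\SAT_1$.
\end{theorem}
\begin{proof}
Closed terms are standard, so $\HH+\SAT_n$ proves the displayed axioms. Conversely, suppose it proves an internal sentence $\theta$. Then $\HH$ proves $\Ast a,b\,\Sep(a,b)\to\theta$, whose interpretation is
\[ \Est A,B\,\big(\forall a\in A\,\forall b\in B\,\Sep(a,b)\to\theta\big). \]
By Theorem \ref{factsH}, $\eha$ proves the matrix for certain closed terms $A,B$. Their lengths are provably equal to numerals, so the antecedent follows from finitely many axioms $\Sep(A_i,B_j)$.

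Now let $\theta\equiv\forall k\,t(k)=0$, with $t$ primitive recursive, be a Rosser sentence for Heyting arithmetic. By extensionality, $\Sep(t,\lambda k.0)$ implies $\theta\lor\neg\theta$, so this disjunction is provable in $\HH+\SAT_1$. It is not provable in $\eha$, because $\eha$ is conservative over Heyting arithmetic, which has the disjunction property \cite{Troelstra}. Since $\HH$ is conservative over $\eha$, it cannot prove $\SAT_1$.
\end{proof}

\section{Saturation is standard choice, classically}

The rest of the paper is classical. Here we show that in $\PP$ the schemata $\SAT_n$ and $\AC_n$ are equivalent, and deduce the lower bound.

Call $\Phi(x)$ \emph{standardisable} if there is a standard $\chi$ such that
\[ \Ast x\,\big(\chi(x)=0\leftrightarrow\Phi(x)\big). \]
The functional $\chi$ may depend on the parameters of $\Phi$. Standardisable predicates are closed under the propositional connectives and under substitution of standard functionals.

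\begin{lemma}\label{herb}
Let $x$ have level at most $n$ and let $y$ have any type. Then $\PP+\SAT_n$ proves:
\begin{enumerate}
\item $\Ast x\,\Est y\,\Phi(x,y)\to\Est F\,\Ast x\,\exists y\in F(x)\,\Phi(x,y)$.
\item If $\Phi(x,y)$ is standardisable as a predicate of $x,y$, then $\Est y\,\Phi(x,y)$ and $\Ast y\,\Phi(x,y)$ are standardisable as predicates of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Saturation gives an $f$ with $\st(f(x))\land\Phi(x,f(x))$ for all standard $x$. Apply $\HAC$ to the internal formula $y=f(x)$.

(2) Let $\chi$ standardise $\Phi$. By classical logic,
\[ \Ast x\,\Est y\,\big(\Est z\,\chi(x,z)=0\to\chi(x,y)=0\big). \]
Take $F$ for this formula as in (1). For standard $x$, the statement $\Est y\,\Phi(x,y)$ is then equivalent to $\exists y\in F(x)\,\chi(x,y)=0$, which is decided by a term in $F$ and $\chi$. The universal case follows by negation.
\end{proof}

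The first step is a compactness argument. It is modelled on the connection between standard parts and the Heine--Borel theorem found by Sanders \cite{San18}, and on the reduction of uncountable covers to countable ones studied by Normann and Sanders \cite{NS}.

\begin{lemma}\label{stzero}
$\PP+\SAT_0$ proves that every predicate $\Phi(k^0)$ is standardisable.
\end{lemma}
\begin{proof}
By $\SAT_0$ there is an $h^1$ such that, for standard $k$, we have $h(k)=0$ if $\Phi(k)$ and $h(k)=1$ otherwise. Suppose $\Phi$ is not standardisable. Then $\Ast\beta^1\,\Est k\,\beta(k)\ne h(k)$. Applying $\HAC$ and taking maxima, we find a standard $G^2$ with
\begin{equation}\label{cover}
\Ast\beta\ \ \bar\beta(G(\beta))\ne\bar h(G(\beta)).
\end{equation}
Consider the following predicates of $s^{0^*}$:
\begin{align*}
T(s)&:\equiv s\text{ is binary}\ \land\ \Ast\beta\,\big(\bar\beta(G(\beta))\text{ is not an initial segment of }s\big),\\
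E(s)&:\equiv\Ast k\,\Est t\,\big(|t|=k\land T(s*t)\big).
\end{align*}
By Lemma \ref{herb}(2) with $n=0$, both are standardisable. Let $\chi$ standardise $E$.

For standard $k$ the sequence $\bar h(k)$ is standard, and it satisfies $T$ by \eqref{cover}. So $E(\langle\rangle)$ holds. As $T$ is closed under initial segments, a standard $s$ with $E(s)$ satisfies $E(s*\langle0\rangle)$ or $E(s*\langle1\rangle)$. Define $\gamma$ recursively by letting $\gamma(k)=0$ if $\chi(\bar\gamma(k)*\langle0\rangle)=0$, and $\gamma(k)=1$ otherwise. Then $\gamma$ is standard, and external induction gives $E(\bar\gamma(k))$, hence $T(\bar\gamma(k))$, for all standard $k$. For $k=G(\gamma)$ this contradicts the definition of $T$.
\end{proof}

\begin{lemma}\label{select}
Over $\PP+\SAT_n$, if all predicates of a variable of type $n$ are standardisable, then $\AC_n$ holds. In particular, $\PP+\SAT_0\vdash\AC_0$.
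\end{lemma}
\begin{proof}
Assume $\Ast x^n\,\Est y\,\Phi(x,y)$ and take $F$ as in Lemma \ref{herb}(1). Since the pair $x,i^0$ can be coded in type $n$, some standard $\chi$ standardises $\Phi(x,F(x)_i)$. Let $f(x)$ be $F(x)_i$ for the least $i<|F(x)|$ with $\chi(x,i)=0$, and a fixed closed term if there is no such $i$. This $f$ is given by a term in $F$ and $\chi$, so it is a standard choice function.
\end{proof}

At higher types we use a counting argument instead of compactness. It is a relative of the proof of Beigel's nonspeedup theorem in computability theory (see \cite{BGGO}).

\begin{lemma}\label{stn}
For $n\ge1$, $\PP+\SAT_n$ proves that every predicate $\Phi(x^n)$ is standardisable.
\end{lemma}
\begin{proof}
By Lemma \ref{stzero}, for every standard $c^{0\to n}$ there is a standard $r^1$ such that
\begin{equation}\label{trace}
\Ast k\,\big(r(k)=0\leftrightarrow\Phi(c(k))\big).
\end{equation}
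As $n\geq1$, the type $0\to n$ has level $n$. So by Lemma \ref{herb}(1) there is a standard $F$ such that, for every standard $c$, some $r\in F(c)$ satisfies \eqref{trace}. For $s^{n^*}$ and $x^n$ put
\[ \Theta(s,x):\equiv\Ast c\ \exists r\in F(s*\langle x\rangle*c)\ \big(r(|s|)=0\land\forall k<|s|\ r(k)\ne0\big). \]
The part following $\Ast c$ is decided by a term in $F$, so $\Theta$ is standardisable by Lemma \ref{herb}(2).

Call $s$ \emph{negative} if none of its entries satisfies $\Phi$. If $s$ is standard and negative, the choice of $F$ gives $\Ast x\,(\Phi(x)\to\Theta(s,x))$. It suffices to find one such $s$ for which the converse implication holds as well, since then $\Phi(x)$ is equivalent to $\Theta(s,x)$ on standard arguments.

Suppose there is none. By $\SAT_n$ there is a $g$ such that, for every standard negative $s$,
\[ \st(g(s))\land\neg\Phi(g(s))\land\Theta(s,g(s)). \]
Define $e^{0\to n}$ by the recursion $e(j)=g(\bar e(j))$. By external induction $\bar e(j)$ is standard and negative for every standard $j$. Hence $e(j)$ is standard and $\Theta(\bar e(j),e(j))$ holds. By $\AC_0$, which we have from Lemma \ref{select}, there is a standard $c$ agreeing with $e$ on the standard numbers. For standard $j$ we have
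\[ c=\bar e(j)*\langle e(j)\rangle*\lambda k.\,c(j+1+k), \]
and the last factor is standard. So $F(c)$ has an entry whose first zero is at $j$. But $|F(c)|$ is standard, so this holds for every $j\le|F(c)|$, contrary to the pigeonhole principle.
\end{proof}

\begin{theorem}\label{equiv}
For every $n$, the schemata $\SAT_n$ and $\AC_n$ are equivalent over $\PP$.
\end{theorem}
\begin{proof}
Lemmas \ref{stzero}, \ref{select} and \ref{stn} show that $\SAT_n$ implies $\AC_n$. The converse is the argument of \cite[Section 5]{BBS16}, which goes back to Nelson \cite{Nelson}.

In $\PP$ every formula is equivalent to one of the form $\Ast u\,\Est v\,\varphi$ \cite{BBS12}. By $\HAC$ we may therefore assume that $\Phi(x,y)$ is $\Est V\,\Ast u\,\psi(V,u,x,y)$. If $\Ast x\,\exists y\,\Phi(x,y)$, then $\AC_n$ provides a standard $W$ with
\[ \Ast x\,\exists y\,\Ast u\,\psi(W(x),u,x,y). \]
Since $\Sep$ holds classically, Lemma \ref{FAC} gives
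\[ \Ast s,t\,\exists f\,\forall x\in s\,\forall u\in t\,\psi(W(x),u,x,f(x)). \]
By $\I$ a single $f$ works for all standard $x$ and $u$, and then $\Ast x\,\Phi(x,f(x))$.
\end{proof}

\begin{corollary}\label{lower}
$\PP+\SAT_n$ interprets $\Z_{n+2}$ and $\PP+\SAT$ interprets $\Z_\omega$, with the natural numbers interpreted as the standard numbers.
\end{corollary}
\begin{proof}
Let $N_0$ consist of the standard numbers and let $\approx_0$ be equality. Let $N_{k+1}$ consist of the standard $y^{k+1}$ such that $y(x)=0\leftrightarrow y(x')=0$ for all $x\approx_kx'$ in $N_k$. Read ``$x$ is a member of $y$'' as $y(x)=0$, and let $y\approx_{k+1}y'$ mean that $y$ and $y'$ have the same members in $N_k$.

We interpret the sorts of $\Z_{n+2}$ by $N_0,\dots,N_{n+1}$ and equality by $\approx$. Extensionality holds by definition, and induction by external induction. Translated formulas are invariant under $\approx$. For $k\le n$, a translated formula $\Phi(x^k)$ is standardisable by Lemmas \ref{stzero} and \ref{stn}, and by invariance the standardising functional lies in $N_{k+1}$. This is comprehension. The definitions do not depend on $n$, so they also interpret $\Z_\omega$ in $\PP+\SAT$.
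\end{proof}

Although $\PP$ has no transfer axiom, from level $1$ onwards this strength also shows in the internal theorems. The proof is a form of Grilliot's trick \cite{Grilliot}; see \cite{San17} for other uses of it in $\PP$.

\begin{proposition}\label{transfer}
$\PP+\SAT_1\vdash\varphi\leftrightarrow\varphi^{\st}$ for every arithmetical sentence $\varphi$.
\end{proposition}
\begin{proof}
By $\AC_1$ there is a standard $\mu^2$ returning the least zero of each standard $\beta^1$ that has a standard zero. Let $\delta_N(k)$ be $1$ for $k<N$ and $0$ otherwise. We claim that $\mu(\delta_N)=N$ for \emph{all} $N$. If not, there is a least counterexample, by internal induction. It is nonstandard, so it has the form $N+1$ with $N$ nonstandard. For every $k$ we then have
\[ \delta_N(k)=1\leftrightarrow\forall j\le k+1\ \mu(\delta_j)=j. \]
So $\delta_N$ is given by a term in $\mu$. It is therefore standard, and so is $N=\mu(\delta_N)$, a contradiction.

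For any $\beta$, let $\beta'(k)$ be $0$ if $\exists j\le k\,\beta(j)=0$, and $1$ otherwise. By the claim, the standard functional $\nu=\lambda\beta.\,\mu(\beta')$ finds the least zero of every $\beta$ that has one. It follows that each arithmetical formula has a characteristic function given by a term in $\nu$. Applying $\nu$ once more, a true arithmetical statement $\exists k\,\psi(k)$ with standard parameters has a standard witness. The proposition follows by induction on formulas.
\end{proof}

\section{The classical strength of saturation}

We now prove that the lower bound of Corollary \ref{lower} is optimal. The difficulty is that $\PP+\AC_n$ contains $\HAC$ at all types. A saturated extension of the full type structure satisfies it, but is not available with only $n$ power sets. We will use a structure of effective operations which is full up to type $n+1$, and build over it a term model in which each instance of $\HAC$ either has a false premise or is witnessed by a search through derivations. This dichotomy is the one behind Avigad's Herbrand-saturated models \cite{Avigad}. Here it has to be achieved without creating new standard objects of type $n$.

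Fix $n$. Let $\ZFL_n$ be $\mathsf{ZF}$ without the power set axiom, together with $V=L$ and the existence of the $n$-th iterated power set $\mathcal P^n(\omega)$. We use the following classical result, obtained by coding sets as well-founded trees and passing to constructible sets. It is written out for general $n$ in \cite{McLarty}; for $n=0$ see also \cite[Chapter VII]{Simpson} and \cite{KL}.

\begin{theorem}\label{settheory}
$\Z_{n+2}$ interprets $\ZFL_n$ in such a way that $\omega$ is provably isomorphic to the natural numbers. In particular, every arithmetical theorem of $\ZFL_n$ is a theorem of $\Z_{n+2}$.
\end{theorem}

Until the end of the proof of Theorem \ref{upper} we work in $\ZFL_n$.

\subsection*{Effective operations}

A partial class function is \emph{effective} if its graph is $\Sigma_1$ with set parameters. We use the basic facts of $\Sigma_1$-recursion theory in $L$ (see \cite{Barwise}). There is a universal effective function $\{e\}(x)$ with the $s$-$m$-$n$ property, the indices $e$ being arbitrary sets. Effective functions are closed under composition, recursion, and search for the $<_L$-least set passing a total effective test. If $\{e\}$ is defined on all of a set $a$, its restriction to $a$ is a set, obtained effectively from $e$ and $a$.

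By a \emph{space} we mean a class with an equivalence relation $\sim$. A \emph{map} of spaces is an effective function which is total on the first space, takes values in the second and respects $\sim$. The space $A\Rightarrow A'$ consists of the indices of maps from $A$ to $A'$, with pointwise equivalence. Put $B_0=\omega$ with equality and $B_{\sigma\to\tau}=B_\sigma\Rightarrow B_\tau$, and let $B_{\sigma^*}$ consist of the finite sequences from $B_\sigma$, compared entrywise. This is the construction of the hereditarily effective operations \cite{Troelstra}, with sets in place of numbers as indices. As in that case, $B$ satisfies each axiom of $\epa$ when equality is read as $\sim$. Each $B_\sigma$ is a definable class, and we will only ever use finitely many at once.

\begin{lemma}\label{discrete}
There are a set $X\subseteq B_n$ and an effective function $\rep:B_n\to X$ such that $\rep(a)\sim a$, and $\rep(a)=\rep(b)$ if and only if $a\sim b$. In particular, $\sim$ is effectively decidable on $B_n$.
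\end{lemma}
\begin{proof}
We construct $X_k$ and $\rep_k$ for $B_k$ by induction on $k\le n$, with $X_k$ equinumerous to $\mathcal P^k(\omega)$. Start with $X_0=\omega$. The restriction of $\{a\}$ to $X_k$ determines $a\in B_{k+1}$ up to $\sim$, depends only on the class of $a$, and is effective in $a$. Conversely, any $g:X_k\to\omega$ is the restriction of the map $g\circ\rep_k$, for which an index $i(g)$ is effective in $g$. If $k<n$, the functions $X_k\to\omega$ form a set. Let $X_{k+1}$ be its image under $i$, and put $\rep_{k+1}(a)=i(\{a\}{\restriction}X_k)$.
\end{proof}

At higher types $B_\sigma$ need not be $\Sigma_1$, so we cannot search through it. The next lemma provides a substitute. It is an analogue of the Kleene--Kreisel density theorem, and its proof uses the familiar reduction of continuity to the halting problem (see \cite{LN} for both).

\begin{lemma}\label{dense}
For each type $\sigma$ there is a $\Sigma_1$ class $D_\sigma\subseteq B_\sigma$ such that every map $H:B_\sigma\to\omega$ attains all its values on $D_\sigma$.
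\end{lemma}
\begin{proof}
Let $W_0$ be the universe with equality and let $W_{k+1}=W_k\Rightarrow\omega$. The property in question passes to retracts. Each $B_\sigma$ is a retract of some $B_k$, and $B_k$ is a retract of $W_k$ because $\omega$ is a retract of $W_0$. So it suffices to find a suitable class $E_k\subseteq W_k$ for each $k$. Take $E_0=W_0$, and suppose $E_k$ is given.

A map $p:W_0\to W_0$ induces maps $p^{(j)}:W_j\to W_j$ by $p^{(0)}=p$ and $p^{(j+1)}(F)=F\circ p^{(j)}$, effectively in an index of $p$. For an ordinal $\beta>0$ let $\pi_\beta(x)$ be $x$ if $x\in L_\beta$, and $\emptyset$ otherwise. We claim that for every map $H:W_{k+1}\to\omega$ and every $b\in W_{k+1}$,
\begin{equation}\label{approx}
H(\pi_\beta^{(k+1)}(b))=H(b)\quad\text{for some }\beta>0.
\end{equation}
Write ``$\{e\}(e)$ is defined'' as $\exists y\,\theta(e,y)$ with $\theta$ a $\Delta_0$ formula. Let $p_e(x)=\emptyset$ if there is a $\beta$ with $x\notin L_\beta$ and $\exists y\in L_\beta\,\theta(e,y)$, and let $p_e(x)=x$ otherwise. Only the stages before $x$ appears in $L$ have to be inspected, so $p_e(x)$ is total and effective in $e$ and $x$. If $\{e\}(e)$ is undefined, $p_e$ is the identity. Otherwise $p_e=\pi_\beta$ for the least $\beta$ such that $L_\beta$ contains a witness $y$. If \eqref{approx} failed, we could thus decide whether $\{e\}(e)$ is defined by comparing $H(p_e^{(k+1)}(b))$ with $H(b)$. The diagonal argument shows that this is impossible.

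Next, $\pi_\beta^{(1)}$ factors through $W_0$. First send $F$ to the set $F{\restriction}L_\beta$. Then send a set $g$ to $g\circ\pi_\beta$ if $g$ is a function $L_\beta\to\omega$, and to the zero map otherwise. Applying the contravariant operation $(-)\Rightarrow\omega$ to this factorisation $k$ times, we obtain maps
\[ q_\beta:W_{k+1}\to W_k,\qquad j_\beta:W_k\to W_{k+1},\qquad j_\beta\circ q_\beta\sim\pi_\beta^{(k+1)}, \]
effectively in $\beta$. Let $E_{k+1}=\{j_\beta(d):\beta>0,\ d\in E_k\}$, which is a $\Sigma_1$ class. Given $H$ and $b$, choose $\beta$ as in \eqref{approx}. Then $H(b)$ is a value of the map $H\circ j_\beta$ on $W_k$, so it equals $H(j_\beta(d))$ for some $d\in E_k$.
\end{proof}

\subsection*{Conditions}

Fix, in the metatheory, a derivation in $\PP+\AC_n$, and let $U$ be the finite set of axioms it uses. Let $\mathcal S$ be a finite set of types, closed under subtypes, which contains $0$, $n$ and the types occurring in the derivation, as well as $\sigma\to0$ for each of these types $\sigma$.

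We form a first-order language with the sorts in $\mathcal S$. It has application, zero, successor and the constants of $\mathcal T$ occurring in the derivation. It also has function symbols for the empty sequence, for prepending, and for definition by cases $\cond$ at each sort. Finally we close it under abstraction: for every term $t(x^\sigma,z_1,\dots,z_m)$ of type $\rho$ with $\sigma\to\rho\in\mathcal S$, there is an $m$-ary function symbol whose value at $z_1,\dots,z_m$ is written $\lambda x.t$. Let $\Gamma$ be the set of universal closures of:
\begin{itemize}
\item the internal axioms in $U$, and the axioms for successor;
\item the equations $(\lambda x.t)(x)=t$, $\cond(0,a,b)=a$ and $\cond(k+1,a,b)=b$;
\item $y\notin\langle\rangle$ and $y\in\langle a\rangle*s\leftrightarrow y=a\lor y\in s$, at the types where $\in$ is used in $U$.
\end{itemize}

We add two proper classes of constants. For $\sigma\in\mathcal S$, $b\in B_\sigma$ and each ordinal $\alpha$ there is a \emph{name} of type $\sigma$ with \emph{value} $b$ and \emph{tag} $\alpha$. For each $\sigma\in\mathcal S$ there is also a proper class of \emph{Henkin constants}. A term is \emph{pure} if it contains no Henkin constants, and a closed pure term is a \emph{standard term}.

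A standard term $t$ has a value $\val t$ in $B$, and a pure term $t(x)$ defines a map $\val t$, an index of which is effective in $t$. That these are well defined and respect $\sim$ is proved by induction on terms, which is legitimate because $\mathcal S$ is finite. Let
\[ \Delta=\{\,t=t' : t,t'\text{ standard terms, both of type $0$ or both of type $n$, with }\val t\sim\val{t'}\,\}. \]

Let $p$ be a \emph{set} of internal formulas of the extended language, each with at most one free variable. We write $\Th(p)$ for the class consisting of $\Gamma$, $\Delta$, the sentences in $p$, and all $\psi(t)$ with $\psi(x)\in p$ and $t$ a standard term. Thus a formula $\psi(x)$ in $p$ stands for $\Ast x\,\psi(x)$. We call $p$ a \emph{condition} if $\Th(p)$ is consistent. The union of a set-sized chain of conditions is a condition.

The empty set is a condition too. Indeed, $\Gamma\cup\Delta$ holds in $B$ and consists of finitely many sentences together with universally quantified equations. Given a finite part of it, close the values of its names under the function symbols and under $<_L$-least Skolem functions for those finitely many sentences. The quotient of the resulting set by $\sim$ is a model of that part.

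\begin{lemma}\label{glue}
Let $p$ be a condition and let $\sigma\to\rho$ and $\sigma\to0$ be in $\mathcal S$. Suppose that an effective function assigns to each $s\in B_\sigma$ a pure term $u_s(x^\sigma)$ of type $\rho$. Suppose also that $u_s$ and $u_{s'}$ are the same term whenever $s\sim s'$, and that the tags of the names in these terms are bounded. Then there is a name $F$ such that
\[ \Th(p)\cup\{\,F(r)=u_{\val r}(r): r\text{ a standard term of type }\sigma\,\} \]
is consistent.
\end{lemma}
\begin{proof}
The function $s\mapsto\val{u_s}(s)$ is a map $B_\sigma\to B_\rho$. Let $F$ be a name for it whose tag is so large that $F$ occurs neither in $p$ nor in any $u_s$. If the displayed theory is inconsistent, there are standard terms $r_1,\dots,r_m$, possibly containing $F$, such that
\begin{equation}\label{incons}
\Th(p)\vdash\neg\bigwedge_{j}F(r_j)=u_{s_j}(r_j),\qquad\text{where }s_j=\val{r_j}.
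\end{equation}
Let $K_j$ be a name for the map sending $s$ to $0$ if $u_s$ is the same term as $u_{s_j}$, and to $1$ otherwise. Consider the standard term
\[ F'=\lambda x.\,\cond\big(K_1(x),u_{s_1}(x),\ \dots\ \cond(K_m(x),u_{s_m}(x),F(x))\dots\big). \]
We have $\val{F'}\sim\val F$. So substituting $F'$ for $F$ preserves values up to $\sim$ and carries $\Delta$ into itself. As $F$ does not occur in $\Gamma$ or $p$, it carries $\Th(p)$ into itself. Writing $r_j'$ for $r_j[F'/F]$, we obtain from \eqref{incons}
\[ \Th(p)\vdash\neg\bigwedge_jF'(r'_j)=u_{s_j}(r'_j). \]
On the other hand $\val{r'_j}\sim s_j$. So $\Delta$ contains $K_i(r'_j)=0$ if $u_{s_i}$ and $u_{s_j}$ are the same term, and $K_i(r'_j)=1$ if not. Hence $\Gamma\cup\Delta$ proves $F'(r'_j)=u_{s_j}(r'_j)$ for every $j$. This contradicts the consistency of $\Th(p)$.
\end{proof}

For $s\in X$ let $c_s$ be the name of type $n$ with value $s$ and tag $0$. In the three parts of the next lemma, the types are those of an instance in $U$ of $\I$, $\AC_n$ and $\HAC$, respectively.

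\begin{lemma}\label{extend}
Let $p$ be a condition, and let $\varphi(x^\sigma,y^\tau)$ be an internal formula of the extended language with no other free variables.
\begin{enumerate}
\item Either $p\cup\{\varphi(x,w)\}$ is a condition for some Henkin constant $w$, or $\Th(p)\vdash\neg\exists y\,\forall x\in t\,\varphi(x,y)$ for some standard term $t$.
\item For every family $(t_s)_{s\in X}$ of standard terms of type $\tau$ there is a name $F$ such that $p\cup\{F(c_s)=t_s:s\in X\}$ is a condition.
\item Either $p\cup\{\neg\varphi(c,y)\}$ is a condition for some name $c$, or $p\cup\{\exists y\in F(x)\,\varphi(x,y)\}$ is a condition for some name $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $w$ not occurring in $p$ or $\varphi$. Then it does not occur in $\Th(p)$. If the first alternative fails, $\Th(p)\vdash\neg\bigwedge_j\varphi(t_j,w)$ for some standard terms $t_1,\dots,t_m$. Generalise on $w$ and take $t=\langle t_1,\dots,t_m\rangle$.

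(2) Apply Lemma \ref{glue} with $u_s=t_{\rep(s)}$. Note that $\rep$ is the identity on $X$.

(3) Suppose the first alternative fails. Let $C$ be the set of names occurring in $p$ or $\varphi$. Call a name of type $\rho$ \emph{available} if it belongs to $C$, or has tag $0$ and value in $D_\rho$. A \emph{candidate} is a derivation in which all names are available, whose conclusion is
\[ \exists y\in u(x)\,\varphi(x,y) \]
for a pure term $u(x)$, and each of whose assumptions is marked as being one of the following:
\begin{itemize}
\item a sentence from $\Gamma$ or $p$;
\item a formula $\psi(t(x))$ with $\psi\in p$ and $t(x)$ a pure term;
\item a \emph{side equation} $t(x)=t'(x)$ between pure terms of type $0$ or $n$.
\end{itemize}
A candidate \emph{applies} at $s\in B_\sigma$ if its side equations are true in $B$ for $x=s$. The candidates form a $\Sigma_1$ class. By Lemma \ref{discrete} we can decide effectively whether a given candidate applies at a given $s$, and the answer depends only on the class of $s$. If $r$ is a standard term and a candidate applies at $\val r$, then substituting $r$ for $x$ turns all its assumptions into members of $\Th(p)$.

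We claim that at every $s\in B_\sigma$ some candidate applies. Take a name $c\notin C$ with value $s$. Since $p\cup\{\neg\varphi(c,y)\}$ is not a condition, there are standard terms $t_1,\dots,t_m$ with
\[ \Th(p)\vdash\exists y\in\langle t_1,\dots,t_m\rangle\,\varphi(c,y). \]
Replace $c$ by $x$ in such a derivation, renaming other variables if necessary. The assumptions from $\Delta$ become side equations true at $s$. The result is as required, except that it may contain finitely many unavailable names.

Let $c'$ be one of them, of type $\rho$. For $b\in B_\rho$ let $H(b)=0$ if all side equations hold when $x$ has value $s$ and $c'$ is given the value $b$, and let $H(b)=1$ otherwise. This is a map which attains the value $0$. By Lemma \ref{dense} we have $H(b)=0$ for some $b\in D_\rho$. Replace $c'$ by the name with value $b$ and tag $0$. The side equations remain true at $s$. The other assumptions and the conclusion keep their form, because $c'\notin C$. Repeating this step removes all unavailable names and proves the claim.

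Write ``$d$ is a candidate'' as $\exists z\,\theta(d,z)$ with $\theta$ a $\Delta_0$ formula. For $s\in B_\sigma$, search for the $<_L$-least pair $(d,z)$ such that $\theta(d,z)$ holds and $d$ applies at $s$. Let $u_s(x)$ be the term in the conclusion of $d$. This assignment satisfies the hypotheses of Lemma \ref{glue}, and
\[ \Th(p)\vdash\exists y\in u_{\val r}(r)\,\varphi(r,y) \]
for every standard term $r$. The consistent theory provided by that lemma therefore proves $\exists y\in F(r)\,\varphi(r,y)$ for every standard term $r$. So the second alternative holds.
\end{proof}

\subsection*{The model}

\begin{theorem}\label{upper}
For every finite part of $\PP+\AC_n$ there is a class model, definable in $\ZFL_n$, whose standard numbers are isomorphic to $\omega$.
\end{theorem}
\begin{proof}
We keep the notation above and consider the following requirements on a condition:
\begin{enumerate}
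\item[(a)] for an internal sentence $\theta$, to contain $\theta$ or $\neg\theta$;
\item[(b)] for an internal sentence $\exists x\,\theta(x)$, to contain $\exists x\,\theta(x)\to\theta(w)$ for some Henkin constant $w$;
\item[(c)] for $\varphi$ as in Lemma \ref{extend}(1), to contain some $\varphi(x,w)$ or to satisfy the second alternative there;
\item[(d)] for $(t_s)_{s\in X}$ as in Lemma \ref{extend}(2), to contain all $F(c_s)=t_s$ for some name $F$;
\item[(e)] for $\varphi$ as in Lemma \ref{extend}(3), to contain $\neg\varphi(c,y)$ for some name $c$, or $\exists y\in F(x)\,\varphi(x,y)$ for some name $F$.
\end{enumerate}
Any condition can be extended to meet any one requirement: for (a) and (b) by the usual Henkin argument, and for the others by Lemma \ref{extend}. Each requirement is specified by a set, so $<_L$ lists them along the ordinals. Starting from $\emptyset$, we define an increasing sequence of conditions $p_\alpha$. We take unions at limits, and let $p_{\alpha+1}$ be the $<_L$-least extension of $p_\alpha$ meeting the $\alpha$-th requirement.

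The class $\bigcup_\alpha\Th(p_\alpha)$ is a complete consistent Henkin theory. Let $M$ be its term model, each element being represented by the $<_L$-least closed term denoting it. Declare an element standard if it is denoted by a standard term. This structure is definable, so separation and replacement apply to formulas involving $M\models\Phi$, for any fixed formula $\Phi$, internal or not. We check the axioms in $U$, replacing parameters by closed terms.

The internal axioms belong to $\Gamma$. The closed terms of $\mathcal T$ occurring in $U$ are standard terms, and standard terms are closed under application. By $\Delta$, every standard number is denoted by a numeral and the arithmetical operations are computed correctly on numerals. Distinct numerals denote distinct elements. So the standard numbers form a copy of $\omega$, and external induction follows from induction in $\ZFL_n$.

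If the premise of an instance of $\I$ holds in $M$, then the second alternative in (c) is excluded, and $w$ witnesses the conclusion. If the premise of an instance of $\HAC$ holds, then the first alternative in (e) is excluded, and $F$ witnesses the conclusion.

Finally, suppose $M\models\Ast x^n\,\Est y\,\Phi(x,y)$. For $s\in X$ let $t_s$ be the $<_L$-least standard term with $M\models\Phi(c_s,t_s)$. By replacement this family is a set. By (d) there is a name $F$ with $M\models\Phi(c_s,F(c_s))$ for all $s\in X$. For each standard term $r$ of type $n$, the equation $r=c_{\rep(\val r)}$ belongs to $\Delta$. Hence $M\models\Ast x\,\Phi(x,F(x))$, and $F$ is standard.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge0$, the theory $\PP+\SAT_n$ interprets $\Z_{n+2}$, and each of its finite parts is interpretable in $\Z_{n+2}$. The two theories are equiconsistent, and for every arithmetical sentence $\varphi$,
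\[ \PP+\SAT_n\vdash\varphi^{\st}\quad\Longleftrightarrow\quad\Z_{n+2}\vdash\varphi. \]
For $n\ge1$ these are also equivalent to $\PP+\SAT_n\vdash\varphi$. All these statements hold with $\PP+\SAT$ and $\Z_\omega$ in place of $\PP+\SAT_n$ and $\Z_{n+2}$.
\end{theorem}
\begin{proof}
One interpretation is Corollary \ref{lower}. The other comes from Theorems \ref{equiv}, \ref{upper} and \ref{settheory}. Both match the standard numbers with the numbers of $\Z_{n+2}$, which gives the displayed equivalence. For $n\ge1$ apply Proposition \ref{transfer}. The statements about $\SAT$ follow because a derivation involves only finitely many levels.
\end{proof}

Since $\Z_{n+3}$ proves the consistency of $\Z_{n+2}$, it follows that $\PP+\SAT_n\nvdash\SAT_{n+1}$ for every $n$.

\begin{remark}\label{noHAC}
The growth in strength depends on $\HAC$. Without it, $\epa_{\st}+\I+\SAT$ has only the strength of $\Z_2$. The lower bound is proved in \cite[Section 4]{BBS16}.

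For the upper bound, work in $\ZFL_0$ and let $A$ be the countable $\omega$-model of $\epa$ formed by the ordinary hereditarily effective operations. Recursion along $<_L$ gives a definable nonprincipal ultrafilter on $\omega$. Form the ultrapower of $A$ and let the standard elements be the classes of constant sequences. This is a model of $\epa_{\st}$, and $\I$ holds because the ultrapower is countably saturated. Given the premise of $\SAT_n$, list the elements of $A$ of type $n$ as $a_0,a_1,\dots$ without repetition, and choose sequences $y_k$ such that $\Phi(a_k,[y_k])$ holds. By Lemma \ref{FAC} there are $f_m\in A$ with $f_m(a_k)=y_k(m)$ for all $k\le m$. The class of $(f_m)_m$ witnesses the conclusion.
\end{remark}

\section{Conclusion}

Over $\PP$, saturation at type $n$ is equivalent to standard choice at type $n$ and has the strength of $\Z_{n+2}$, so full saturation has the strength of $\Z_\omega$. The correspondence between saturation and comprehension studied in \cite{HKK,HK} thus holds for the classical system of \cite{BBS12} at every level, although by Remark \ref{noHAC} it breaks down when $\HAC$ is dropped. Over $\HH$, saturation amounts to the statement that any two standard objects are equal or separated by a functional. Already at type $1$ this is unprovable in $\HH$ and has new arithmetical consequences.

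Unlike the upper bound for $n=0$ in \cite{BBS16}, ours does not come with a calculus of terms for extracting witnesses. We leave open whether there is a natural recursion scheme which interprets $\SAT_n$ for $n\geq1$ in the way that bar recursion interprets $\SAT_0$.

\end{document}
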